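# An elementary proof of the main theorem of $p$-adic Fourier theory

Claude

*Autonomous unpublished manuscript*

Amice ([Am1], [Am2]) showed that a locally analytic distribution on $\mathbb Z_p$ is the same thing as a rigid function on the open unit disk, the value of the function at $z$ being the integral of $a\mapsto(1+z)^a$. In 2001 Schneider and Teitelbaum ([ST]) extended this to the additive group $G=o$ of integers in a finite extension $L$ of $\mathbb Q_p$. The locally $L$-analytic characters of $G$ are the points of a rigid curve $\widehat G$ over $L$, and their main theorem has two parts. The first ([ST] Thm. 2.3) says that, for every complete field $K$ between $L$ and $\mathbb C_p$, integration of characters identifies the distribution algebra $D(G,K)$ with $\mathcal O(\widehat G/K)$. The second ([ST] Thm. 3.6) says that a Lubin-Tate group uniformizes $\widehat G/\mathbb C_p$ by the open unit disk, matching explicit affinoid coverings of the two sides.

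Here we prove both parts, with the same coefficient fields and the same affinoids, from the Weierstrass preparation theorem and the linear independence of the characters of a finite group. Of the Lubin-Tate group we use only its logarithm, its torsion points, and the Cartier duality that is needed to write down the uniformizing map.

The curve $\widehat G$ carries the functions $\delta_a(\chi)=\chi(a)$ and $Y(\chi)=\chi'(0)$. On its $n$-th affinoid, the $\delta_a$ with $a$ running through $o/p^no$ generate all functions over a ring of power series in $Y$. Their pullbacks to the corresponding Lubin-Tate disk are a basis over the same ring, because on each fibre of the logarithm they are, up to scalars, the characters of the $p^n$-torsion. A linear map that carries generators to a basis is bijective, and this is the uniformization (Section 2). Expansions in the $\delta_aY^k$ are therefore unique, and we invert the Fourier transform by sending $\delta_aY^k$ to the distribution $f\mapsto f^{(k)}(a)$ (Section 3). The radii fit because of the formula for the absolute value of the Lubin-Tate period, which we get by evaluating one power series at one torsion point (Section 1). The generalized Mahler expansion follows in a few lines (Section 4).

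The original proof derives the first part from Amice's theorem in several variables, the Hahn-Banach theorem and the theory of Stein spaces. For the second part it uses Tate's Hodge-Tate theory ([Tat] Prop. 11) and computes the period from work of Fontaine ([Fon]). The generalizations by Kings and Sprang ([KS]) and by Graham, van Hoften and Howe ([GHH]) also start from Amice's theorem, and [KS] obtains the uniformization from the Scholze-Weinstein classification ([SW]). Bannai and Kobayashi ([BK]) construct the inverse transform over $\mathbb C_p$ explicitly. They take the absolute value of the period as known and rely on estimates for power sums over torsion points, which also give integral information that we do not recover. None of these results is used below.

Several of the ideas have precedents. The radii, and the plan of comparing two coverings of one small disk, come from the proof of [ST] Thm. 3.6, where bijectivity on points is supplied by Tate's theorem. Finite characters are used to separate the cosets of $p^no$ in [ST] Prop. 1.4 and in [BK]. Our Cor. 2.4 is a commutative relative of the theorem of Frommer ([Fro]) and Kohlhaase ([Koh]) that a completed distribution algebra is finite free over a completed enveloping algebra. For $\mathbb Z_p$, Colmez and Wang ([CW]) prove Amice's theorem by duality. As for the period, Boxall ([Box]) found its absolute value by power series methods when the ramification is small, and Fargues ([Far]) expresses valuations of Hodge-Tate maps through torsion points. Ardakov and Berger ([AB]) read off the Newton polygon of the series in Lemma 1.2 from its zeros.

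## 1. Preliminaries on Lubin-Tate logarithms

Throughout, $L\subseteq K\subseteq\mathbb C_p$ with $K$ complete, and $|p|=p^{-1}$. Let $d$, $e$ and $q$ be the degree, the ramification index and the residue cardinality of $L$, so that $q^e=p^d$, and let $\pi$ be a prime element of $o$. Put
$$\rho=|\pi|^{1/(q-1)},\qquad \rho_0=p^{-1/(p-1)},$$
and recall that $|k!|\ge\rho_0^k$. Points of rigid varieties are $\mathbb C_p$-points, and radii lie in $p^{\mathbb Q}$. We write $\mathbf B$ for the open unit disk and $\mathbf B(t)$ for the disk $|Z|\le t$. The affinoid algebra of $\mathbf B(t)/K$ is $K\langle Z\rangle_t$, with the multiplicative norm $\|\sum c_kZ^k\|_t=\max|c_k|t^k$.

We use Weierstrass preparation ([BGR] 5.2.2) in the following form. Let $g=\sum c_kZ^k\ne0$ lie in $K\langle Z\rangle_t$, and let $N$ be the largest index with $|c_N|t^N=\|g\|_t$. Then $g$ is the product of a polynomial of degree $N$ with all its roots in $\mathbf B(t)$ and a series $u$ with $u(0)=1$ and $\|u-1\|_t<1$. In particular $g$ is a unit if it has no zeros. If $g(0)=0$, then $g$ takes every value $y$ with $|y|\le\|g\|_t$. If moreover $c_1\neq0$, then for $z\in\mathbf B(t)$
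$$|g(z)|=|c_1z|\prod_w|1-z/w|,\qquad \|g\|_t=|c_1|\,t\prod_w t/|w|,\tag{1}$$
where $w$ runs through the nonzero zeros of $g$ in $\mathbf B(t)$ with multiplicity.

A family $(f_i)$ in a Banach space is an *orthogonal basis* if every element is uniquely a convergent sum $\sum c_if_i$, and its norm is $\max|c_i|\,\|f_i\|$. If $\|f_i'-f_i\|\le\epsilon\|f_i\|$ for a fixed $\epsilon<1$, then $(f_i')$ is an orthogonal basis too. Indeed, the operator $f_i\mapsto f_i'$ is within $\epsilon$ of the identity, so it is an isometric automorphism.

Let $\mathcal G$ be a Lubin-Tate group for $\pi$. It gives $\mathbf B$ an addition $\oplus$ and an $o$-action $z\mapsto[a](z)$, and $|z\ominus w|=|z-w|$. We recall the standard facts ([Lan] Chap. 8). The logarithm $\ell=Z+\cdots\in L[[Z]]$ converges on $\mathbf B$ and is $o$-linear. Its zeros are simple and are the torsion points of $\mathcal G$, which form an $o$-module $\mathcal G_{\rm tors}\cong L/o$. The $q^m-q^{m-1}$ points of exact order $\pi^m$ have absolute value $\rho^{1/q^{m-1}}$. The multiplicative group is the special case $L=\mathbb Q_p$, $\pi=p$, in which $\ell=\log(1+Z)$ and $\rho=\rho_0$.

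**Lemma 1.1:** *Let $\rho^q\le r<\rho$, let $m\ge0$, and put $t=r^{1/q^m}$. Then $\mathcal G[\pi^m]\subseteq\mathbf B(t)$ and $\|\ell\|_t=r|\pi|^{-m}$. The functions $Z^i\ell^j$, for $0\le i<q^m$ and $j\ge0$, form an orthogonal basis of $K\langle Z\rangle_t$.*

Proof: Since $\rho^{1/q^{m-1}}\le t<\rho^{1/q^m}$, the zeros of $\ell$ in $\mathbf B(t)$ are the $N=q^m$ points of $\mathcal G[\pi^m]$. For each $j\geq 1$ the absolute values of the points of exact order $\pi^j$ have product $\rho^{q-1}=|\pi|$. So (1) gives $\|\ell\|_t=t^N|\pi|^{-m}=r|\pi|^{-m}$.

Let $P$ be the sum of the terms of $\ell$ of degree $\le N$. As $\ell$ has $N$ zeros, its term of degree $N$ has norm $\|\ell\|_t$, and $\|\ell-P\|_t\le\epsilon\|P\|_t$ with $\epsilon<1$. Among the polynomials $Z^iP^j$ there is exactly one of each degree, and each has the norm of its leading term. Removing leading terms one at a time writes any polynomial $h$ as a combination of them in which no term has norm greater than $\|h\|_t$. Since polynomials are dense, the $Z^iP^j$ form an orthogonal basis. Finally $\|Z^i\ell^j-Z^iP^j\|_t\le\epsilon\|Z^iP^j\|_t$. ∎

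Let $T'$ be the group of series $\Delta\in1+Zo_{\mathbb C_p}[[Z]]$ with $\Delta(Z_1\oplus Z_2)=\Delta(Z_1)\Delta(Z_2)$, on which $a\in o$ acts by composition with $[a]$. Cartier duality ([Tat] §2.3 and p. 177) says that restriction to torsion points is an isomorphism
$$T'\cong\operatorname{Hom}(\mathcal G_{\rm tors},\mathbb C_p^\times).$$
(A character of $\mathcal G[p^n]$ is a point of the dual group scheme, and it is integral because that scheme is finite over $o$.) So $T'$ is free of rank one over $o$, and we fix a generator $\Delta$; in [ST] it is written $1+F_{t_{\rm o}'}$. The series $\log\Delta$ is additive for $\oplus$, hence equals $\Omega\ell$ for some $\Omega\in\mathbb C_p^\times$, the *period*. As formal series,
$$\Delta_a:=\Delta\circ[a]=\exp(a\Omega\ell)\qquad(a\in o).$$
These series have integral coefficients, and $\log\Delta_a(z)=a\Omega\ell(z)$ for all $z\in\mathbf B$.

**Lemma 1.2:** *i. Elements $a\in o$ that are distinct modulo $p^n$ give distinct characters $\Delta_a$ of $\mathcal G[p^n]$;*

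*ii. $|\Omega|=\rho_0/\rho$.*

Proof: A character of $\mathcal G_{\rm tors}$ that is trivial on $\mathcal G[\pi]$ factors through $[\pi]$, so lies in $\pi T'$. Hence there is a $z\in\mathcal G[\pi]$ with $\Delta(z)\ne1$. If $a\notin p^no$, then $[a]\mathcal G[p^n]$ contains $z$, so $\Delta_a$ is nontrivial on $\mathcal G[p^n]$. This proves i.

The number $\Delta(z)$ is a primitive $p$-th root of unity, so $|\Delta(z)-1|=\rho_0$. Let $w$ be a nonzero zero of $\Delta-1=\Omega Z+\cdots$ in $\mathbf B(\rho)$. Then $\ell(w)=0$, so $w\in\mathcal G[\pi]$, and $w\ne z$. Thus $w$ and $z\ominus w$ are both nonzero points of $\mathcal G[\pi]$, and $|z-w|=\rho=|w|$. Every factor $|1-z/w|$ in (1) is therefore $1$, and $\rho_0=|\Omega z|=|\Omega|\rho$. ∎

## 2. The character variety and the unit disk

We first recall the definition of $\widehat G$. Choose a $\mathbb Z_p$-basis $v_1=1,v_2,\dots,v_d$ of $o$. The coordinates $Z_i=\chi(v_i)-1$ identify the continuous characters $\chi:o\to\mathbb C_p^\times$ with the points of $\mathbf B^d$. For $a=\sum a_iv_i$, evaluation at $a$ is the rigid function
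$$\delta_a=\prod_i(1+Z_i)^{a_i}.$$
Put $Y_i=\log(1+Z_i)$ and $Y=Y_1$. For small $a$ we have $\chi(a)=\exp(\sum a_iY_i(\chi))$. So $\chi$ is locally $L$-analytic exactly when $a\mapsto\sum a_iY_i(\chi)$ is $L$-linear, that is, when $\chi$ satisfies
$$Y_i=v_iY\qquad(1\le i\le d).$$
The variety $\widehat G$ is the reduced closed subvariety of $\mathbf B^d/L$ defined by these equations, and $\widehat G(t):=\widehat G\cap\mathbf B(t)^d$.

From now on
$$r=\rho^q=p^{-q/e(q-1)},\qquad s=r|\Omega|,$$
and for $n\ge0$
$$t_n=r^{1/q^{en}},\qquad s_n=s^{1/p^n},\qquad R_n=p^ns.$$
By Lemma 1.2 we have $s=|\pi|\rho_0$, so that $\rho_0^p\le s<\rho_0$. Hence Lemma 1.1 applies both to $\mathcal G$ on $\mathbf B(t_n)$, with $m=en$, and to the multiplicative group on $\mathbf B(s_n)$, with $m=n$. It gives the same norm in the two cases:
$$\|\Omega\ell\|_{t_n}=R_n=\|\log(1+Z)\|_{s_n}.\tag{2}$$
We put
$$U_n=K\langle Y\rangle_{R_n},\qquad A_n=\mathcal O(\widehat G(s_n)/K),\qquad B_n=K\langle Z\rangle_{t_n}.$$
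By (2), the function $Y$ makes $A_n$ a $U_n$-algebra. If $\Omega\in K$, then $Y\mapsto\Omega\ell$ makes $B_n$ a $U_n$-algebra. Let $S_n=\{\sum a_iv_i: a_i\in\mathbb Z,\ 0\le a_i<p^n\}$, a set of $p^{dn}=q^{en}$ representatives for $o/p^no$.

**Lemma 2.1:** *The $\delta_a$ with $a\in S_n$ generate the $U_n$-module $A_n$. For $b\in p^no$ we have $\delta_b=\exp(bY)$ in $A_n$.*

Proof: Apply Lemma 1.1 for the multiplicative group in each variable. It shows that a function on $\mathbf B(s_n)^d/K$ is a combination of the monomials $\prod Z_i^{a_i}$, $0\le a_i<p^n$, whose coefficients are power series in $Y_1,\dots,Y_d$ converging for $|Y_i|\le R_n$. These monomials have the same $K$-span as the $\delta_a$ with $a\in S_n$. Restriction to the closed subvariety $\widehat G(s_n)$ is surjective on functions and turns $Y_i$ into $v_iY$. This gives the first claim.

If $b=\sum b_iv_i\in p^no$, then $\sum b_iY_i$ has norm $\le s<\rho_0$ on $\mathbf B(s_n)^d$. So the formal identity $\delta_b=\exp(\sum b_iY_i)$ holds there, and it restricts to the second claim. ∎

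**Lemma 2.2:** *If $\Omega\in K$, the $\Delta_a$ with $a\in S_n$ form a basis of the $U_n$-module $B_n$.*

Proof: By Lemma 1.1 and (2), the $Z^i$ with $0\le i<q^{en}$ form a basis. Let $M$ be the square matrix over $U_n$ whose rows express the $\Delta_a$ in this basis. It suffices to show that $\det M$ has no zero, for then it is a unit.

Let $|y|\le R_n$. By (2) there is a $z\in\mathbf B(t_n)$ with $\Omega\ell(z)=y$. For $w\in\mathcal G[p^n]$, the point $z\oplus w$ also lies in $\mathbf B(t_n)$ and has the same logarithm. A linear relation with coefficients $c_a\in\mathbb C_p$ among the rows of $M(y)$ therefore gives
$$0=\sum_{a\in S_n}c_a\Delta_a(z\oplus w)=\sum_{a\in S_n}c_a\Delta_a(z)\,\Delta_a(w)\qquad\text{for all }w\in\mathcal G[p^n].$$
The $\Delta_a$ are distinct characters of $\mathcal G[p^n]$ by Lemma 1.2, so they are linearly independent. As $\Delta_a(z)\ne0$, all $c_a$ vanish. ∎

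For $\Omega\in K$, let $\kappa:\mathbf B/K\to\mathbf B^d/K$ be the morphism with coordinates $\Delta_{v_i}-1$. Then
$$\kappa^*Y_i=v_i\Omega\ell,\qquad\kappa^*\delta_a=\Delta_a.$$
Since $\mathbf B$ is reduced, $\kappa$ factors through $\widehat G/K$. It sends $z$ to the character $\kappa_z(a)=\Delta([a](z))$, and $\kappa_{z\oplus w}=\kappa_z\kappa_w$.

**Theorem 2.3:** *Suppose that $\Omega\in K$, for instance $K=\mathbb C_p$. Then $\kappa:\mathbf B/K\to\widehat G/K$ is an isomorphism of rigid groups. For every $n\ge0$ it restricts to an isomorphism of affinoids*
$$\mathbf B(r^{1/q^{en}})/K\ \xrightarrow{\ \cong\ }\ \widehat G\big((r|\Omega|)^{1/p^n}\big)/K.$$

Proof: We first check that $\kappa$ maps $\mathbf B(t_n)$ into $\widehat G(s_n)$. Let $u=\Delta_a(z)$ with $z\in\mathbf B(t_n)$ and $a\in o$. Since $\|p^na\Omega\ell\|_{t_n}\le s<\rho_0$, the formal identity $\Delta_a^{p^n}=\exp(p^na\Omega\ell)$ holds on $\mathbf B(t_n)$, and it gives $|u^{p^n}-1|\le s$. The $p^n$-th roots of unity $\zeta$ satisfy $|\zeta-1|\le s_n$ by Lemma 1.1. If we had $|u-1|>s_n$, then
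$$|u^{p^n}-1|=\prod_\zeta|u-\zeta|=|u-1|^{p^n}>s.$$
Hence $|u-1|\le s_n$, as required.

We thus have a map of $U_n$-algebras $\kappa^*:A_n\to B_n$. It carries the generators of Lemma 2.1 to the basis of Lemma 2.2, so it is bijective. Since $t_n$ and $s_n$ increase to $1$, these affinoids form admissible coverings of $\mathbf B$ and $\widehat G$, and $\kappa$ is an isomorphism. ∎

**Corollary 2.4:** *Let $K$ be arbitrary. Every $F\in A_n$ has a unique expansion*
$$F=\sum_{a\in S_n}\sum_{k\ge0}c_{a,k}\,\delta_aY^k\qquad\text{with }c_{a,k}\in K\text{ and }|c_{a,k}|R_n^k\to0,\tag{3}$$
*and $F$ is determined by its values at points. The norm $\|F\|_n:=\max|c_{a,k}|R_n^k$ defines the Banach topology of $A_n$.*

Proof: Existence is Lemma 2.1. If a sum (3) vanishes at all points, then its pullback to $\mathbf B(t_n)/\mathbb C_p$ is zero, and all $c_{a,k}$ vanish by Lemma 2.2 over $\mathbb C_p$. So the continuous map $U_n^{S_n}\to A_n$ is bijective, and the open mapping theorem gives the last claim. ∎

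**Remark:** If $L\ne\mathbb Q_p$, the curve $\widehat G$ is not a disk over any discretely valued $K$. The argument of [ST] Lemma 3.9 for this is already short. The nonzero bounded function $\delta_1-1$ vanishes at the infinitely many characters of finite order of $o/\mathbb Z_p$. A nonzero bounded power series over a discretely valued field has only finitely many zeros in $\mathbf B$.

## 3. The Fourier transform

Now $K$ is again arbitrary. Let $f_{a,k}$, for $a\in S_n$ and $k\ge0$, be the function on $o$ that equals $(x-a)^k$ on $a+p^no$ and vanishes elsewhere; the level $n$ will be clear from the context. The functions that are analytic on each coset of $p^no$ form a Banach space $\mathcal F_n(K)$. It has the $f_{a,k}$ as an orthogonal basis, with norms $|f_{a,k}|_n=p^{-nk}$. By definition
$$C^{an}(G,K)=\varinjlim\mathcal F_n(K),\qquad D(G,K)=\varprojlim\mathcal F_n(K)',\qquad\mathcal O(\widehat G/K)=\varprojlim A_n.$$
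We write $|\mu|_n$ for the norm of a distribution $\mu$ on $\mathcal F_n(K)$. Expansion in the $f_{a,k}$ extends $\mu$ continuously and $\mathbb C_p$-linearly to $C^{an}(G,\mathbb C_p)$. The Fourier transform of $\mu$ is the function $F_\mu(\chi)=\mu(\chi)$ on the points of $\widehat G$. The product in $D(G,K)$ is convolution, so $\chi(x+y)=\chi(x)\chi(y)$ gives $F_{\mu*\nu}=F_\mu F_\nu$.

**Theorem 3.1:** *For every complete field $L\subseteq K\subseteq\mathbb C_p$, the map $\mu\mapsto F_\mu$ is an isomorphism of $K$-Fréchet algebras*
$$D(G,K)\xrightarrow{\ \cong\ }\mathcal O(\widehat G/K).$$

Proof: Let $\chi\in\widehat G(s_n)$. By Lemma 2.1, on the coset $a+p^no$ we have
$$\chi(x)=\chi(a)\exp\big((x-a)Y(\chi)\big).\tag{4}$$
Since $R_n^k/|k!|\le p^{nk}|\pi|^k$, these series define an element of $\mathcal F_n(\mathbb C_p)$. Applying $\mu$ gives
$$F_\mu=\sum_{a\in S_n}\sum_{k\ge0}\frac{\mu(f_{a,k})}{k!}\,\delta_aY^k\qquad\text{on }\widehat G(s_n).$$
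The term of index $(a,k)$ has norm at most $|\mu|_n|\pi|^k$. So this is an expansion of the form (3), and $\|F_\mu\|_n\le|\mu|_n$. The resulting elements of the $A_n$ are compatible because their values are. Hence $\mu\mapsto F_\mu$ is a continuous homomorphism into $\mathcal O(\widehat G/K)$. If $F_\mu=0$, uniqueness in Cor. 2.4 shows that $\mu(f_{a,k})=0$ at every level, so $\mu=0$.

It remains to find a continuous right inverse. Let $f\in\mathcal F_j(K)$ and $n\ge j+2$. Termwise differentiation, together with $s\ge\rho_0/p\ge p^{-2}$, gives
$$|f^{(k)}(x)|\le p^{jk}|f|_j\le R_n^k|f|_j\qquad(x\in o).$$
For $F\in A_n$ with expansion (3) we may therefore define
$$\{F,f\}:=\sum_{a\in S_n}\sum_{k\ge0}c_{a,k}f^{(k)}(a),\qquad\text{and then}\qquad|\{F,f\}|\le\|F\|_n|f|_j.\tag{5}$$
Write an arbitrary $x\in o$ as $a+b$ with $a\in S_n$ and $b\in p^no$. Then $\delta_x=\delta_a\exp(bY)$, and Taylor's formula gives
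$$\{\delta_xY^k,f\}=\sum_{i\ge0}\frac{b^i}{i!}f^{(k+i)}(a)=f^{(k)}(x).\tag{6}$$
The right side does not depend on $n$. Since the $\delta_xY^k$ span a dense subspace of $A_{n+1}$, the pairing is compatible with the restriction maps $A_{n+1}\to A_n$.

Each $F\in\mathcal O(\widehat G/K)$ thus defines a distribution $\mu_F=\{F,\cdot\,\}$, and $|\mu_F|_j\le\|F\|_{j+2}$. Its extension to $\mathbb C_p$-valued functions is again given by (5). By (4) we have $\chi^{(k)}(a)=\chi(a)Y(\chi)^k$, so for large $n$
$$\mu_F(\chi)=\sum_{a,k}c_{a,k}\,\chi(a)Y(\chi)^k=F(\chi).$$
Hence $F\mapsto\mu_F$ is a continuous right inverse. ∎

Theorems 2.3 and 3.1 together identify $D(G,\mathbb C_p)$ with $\mathcal O(\mathbf B/\mathbb C_p)$, a distribution $\mu$ going to the function $z\mapsto\mu(\kappa_z)$.

## 4. Mahler expansions

We close by recovering [ST] Thm. 4.7. Take $K=\mathbb C_p$ and identify $A_n$ with $B_n$ by $\kappa^*$, so that the pairing (5) applies to power series in $Z$. Define polynomials $P_m$ by $\exp(X\ell(Z))=\sum_mP_m(X)Z^m$, and put $\phi_m(x)=P_m(x\Omega)$. Thus $\Delta_x=\sum_m\phi_m(x)Z^m$.

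**Theorem 4.1:** *If $|c_m|\gamma^m\to0$ for some $\gamma>1$, then $\sum c_m\phi_m$ converges in $C^{an}(G,\mathbb C_p)$. Every $f\in C^{an}(G,\mathbb C_p)$ has exactly one such expansion, and its coefficients are $c_m=\{Z^m,f\}$.*

Proof: For $a\in S_n$ we have the formal identity
$$\Delta_x=\sum_{k\ge0}(x-a)^k\,\Delta_a\,\frac{(\Omega\ell)^k}{k!},$$
and $\|\Delta_a(\Omega\ell)^k/k!\|_{t_n}\le p^{nk}$ by (2). Taking the coefficient of $Z^m$ gives $|\phi_m|_n\le t_n^{-m}$. Since $t_n\to1$, the first claim follows.

In particular $\kappa_z=\sum z^m\phi_m$ in $C^{an}(G,\mathbb C_p)$, so that
$$z^i=\{Z^i,\kappa_z\}=\sum_mz^m\{Z^i,\phi_m\}\qquad\text{for all }z\in\mathbf B.$$
Hence $\{Z^i,\phi_m\}$ is $1$ for $i=m$ and $0$ otherwise. This gives the formula for the coefficients, and with it uniqueness.

Finally let $f\in\mathcal F_j(\mathbb C_p)$. The functional $\{\,\cdot\,,f\}$ is continuous on $B_{j+2}$, so the numbers $c_m=\{Z^m,f\}$ are $O(t_{j+2}^m)$. By (6),
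$$f(x)=\{\Delta_x,f\}=\sum_mc_m\phi_m(x).\qquad∎$$
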